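\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\title{Sharp entropic central limit theorems\\ for wide neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

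\begin{document}
\maketitle

\begin{abstract}
Celli and Peccati (2025) showed that a fixed number of outputs of a Gaussian neural network of width $n$ lie within $O(1/n)$ of their Gaussian limit in the total variation and $2$-Wasserstein distances. We prove the corresponding theorem in relative entropy, for any number $m$ of outputs and including derivatives. For a general activation, if the entropy is finite at one width, with variances enlarged by a fixed factor, then it is of order $\min\{(m/n)^2,m/n\}$. For the usual piecewise analytic activations this hypothesis is equivalent to absolute continuity, and it always holds for Tanh, GELU and Swish. We compute the exact asymptotics of the entropy, uniformly in $m$. We also find the exact order of the two distances for all $m$, and show that for smooth activations the constants stay bounded when inputs collide. One of our tools is a dimension-free bound for conditionally Gaussian vectors.
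\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Overview}

A fully connected network with Gaussian parameters converges in law to a Gaussian field when its hidden layers become wide \cite{Neal}. The main theorem of Celli and Peccati \cite[Theorem 5]{CP} gives the rate $1/n$ for finite-dimensional marginals, in the total variation and $2$-Wasserstein distances. Their method is entropic, but it does not bound the relative entropy of the network. Their abstract entropy estimate needs negative moments of the conditional covariance, so they apply it only on an event where this matrix is well conditioned.

In this paper we control the complementary event. This leads to an analogue for deep networks of Barron's entropic central limit theorem (CLT) \cite{Barron}, with the optimal rate and the exact constant. We also let the number of outputs grow arbitrarily with the width.

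\begin{theorem}[\bf Informal version of Theorems \ref{t:ent}--\ref{t:unif}]
Consider $m$ outputs of a Gaussian network of width $n$ and fixed depth, together with their derivatives, at finitely many inputs. Exclude trivial cases.
\begin{enumerate}
\item[(i)] If the relative entropy with respect to the Gaussian limit is finite at one width, after the variances are multiplied by a fixed constant, then it is of order $\min\{(m/n)^2,m/n\}$. An explicit asymptotic formula holds uniformly in $m$.
\item[(ii)] For the usual piecewise analytic activations, this happens if and only if the network is absolutely continuous with respect to its limit.
\item[(iii)] With no entropy hypothesis, the total variation distance is of order $\min\{m/n,1\}$ and the $2$-Wasserstein distance is of order $\min\{m/n,\sqrt{m/n}\}$.
\item[(iv)] For smooth non-polynomial activations and non-zero biases, the upper bounds in {\rm(iii)} are uniform over all positions of the inputs in a ball.
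\end{enumerate}
\end{theorem}

\subsection{Abstract bounds}

We write $d_{TV}(X,Y)=\sup_B|\PP(X\in B)-\PP(Y\in B)|$, and $W_2$ for the $2$-Wasserstein distance. The relative entropy of the law of $X$ with respect to that of $Y$ is $D(X\|Y)$. It equals $+\infty$ unless the first law is absolutely continuous with respect to the second, a relation that we denote by $X\ll Y$. For matrices, $\|\cdot\|$ is the Hilbert--Schmidt norm and $\preceq$ is the positive semi-definite order.

\begin{hyp}\label{h:abs}
$K$ is a positive definite $d\times d$ matrix with least eigenvalue $\lambda(K)$, and $A$ is a random positive semi-definite matrix. The vectors $N_1,\dots,N_m\sim\cN(0,I_d)$ are independent of each other and of $A$, and
\[
F=(\sqrt AN_1,\dots,\sqrt AN_m),\qquad G=(\sqrt KN_1,\dots,\sqrt KN_m).
\]
\end{hyp}

In this setting put
\begin{gather*}
\Delta=K^{-1/2}AK^{-1/2}-I,\qquad \delta=\|\Delta\|,\qquad
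\cD=D\big(\cN(0,A)\|\cN(0,K)\big)=\tfrac12\tr\big(\Delta-\log(I+\Delta)\big),\\
E=\{\sqrt m\,\delta\le 1/6\},\qquad v=\E[\min(m\delta^2,1)],\qquad \rho=\sqrt m\,\|\E[\Delta1_E]\|+v .
\end{gather*}

\begin{theorem}\label{t:abs}
Under Assumption \ref{h:abs}, with an absolute constant $C$ and a constant $c_d>0$ depending only on $d$,
\begin{gather}
c_d\,\rho\le d_{TV}(F,G)\le C\rho,\label{e:a1}\\
D(F\|G)\le C\rho^2+m\,\E[\cD1_{E^c}],\label{e:a2}\\
c_d\,\lambda(K)\,v^2\le W_2(F,G)^2\le\|K\|_{op}\big(C\rho^2+m\,\E[\delta^21_{E^c}]\big).\label{e:a3}
\end{gather}
If $\PP(E^c)\le1/2$, then also $D(G\|F)\le C\rho^2+2\PP(E^c)$.
\end{theorem}

\begin{remark}
By Markov's inequality,
\begin{equation}\label{e:rho}
\rho\le\sqrt m\,\|\E\Delta\|+7m\,\E\delta^2 .
\end{equation}
For $m=1$ we therefore get
\[
d_{TV}(F,G)\le C\big(\|\E\Delta\|+\E\delta^2\big),\qquad
W_2(F,G)\le C\|K\|_{op}^{1/2}\big(\|\E\Delta\|+(\E\delta^4)^{1/2}\big).
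\]
The corresponding bounds in \cite[Theorem 3]{CP} use eighth moments, and their constants grow with the dimension. In fixed dimension, \eqref{e:a1} gives the order of the total variation distance for every law of $A$.
\end{remark}

\subsection{The network and its conditional covariances}

Fix the depth $L\ge1$ and the input dimension $n_0$. The hidden widths are $n_1,\dots,n_L$, and $m=n_{L+1}$ is the number of outputs. For $x\in\R^{n_0}$ and $1\le\ell\le L$ set
\[
z^{(1)}_j(x)=b^{(1)}_j+\sum_{k\le n_0}W^{(1)}_{jk}x_k,\qquad
z^{(\ell+1)}_j(x)=b^{(\ell+1)}_j+\sum_{k\le n_\ell}W^{(\ell+1)}_{jk}\sigma\big(z^{(\ell)}_k(x)\big).
\]
Fix distinct inputs $x^{(1)},\dots,x^{(d)}$, linearly independent directional derivatives $V_1,\dots,V_p$, and an order $q\ge0$. The next assumption is in force in every statement about networks.

\begin{hyp}\label{h:net}
The parameters are independent, with $b^{(\ell)}_j\sim\cN(0,C_b)$ and $W^{(\ell)}_{jk}\sim\cN(0,C_W/n_{\ell-1})$, where $C_b\ge0$ and $C_W>0$. If $q=0$, then $\sigma$ is Borel and polynomially bounded. If $q\ge1$, then $\sigma\in C^{q-1}$, the function $\sigma^{(q-1)}$ is piecewise $C^1$ with finitely many break points, and $\sigma^{(q)}$ is polynomially bounded.
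\end{hyp}

This covers the activations of \cite{CP}. Derivatives of the network are computed by the chain rule, with a one-sided value of $\sigma^{(q)}$ at break points. Define the \emph{jet} of a function $f$ by
\[
\cJ f=\big(V_1^{j_1}\cdots V_p^{j_p}f(x^{(i)})\big)_{i\le d,\ j_1+\dots+j_p\le q}\in\R^r,\qquad r=d\tbinom{p+q}{q}.
\]
Let $e=\cJ1$. The chain rule gives a polynomially bounded Borel map $\Phi:\R^r\to\R^r$ such that $\cJ(\sigma\circ f)=\Phi(\cJ f)$. For $q=0$, the map $\Phi$ applies $\sigma$ to each coordinate.

Given the earlier layers, the vectors $\xi^{(\ell)}_j=\cJ z^{(\ell)}_j$ are independent with law $\cN(0,A^{(\ell)})$. Here $A^{(1)}$ is deterministic and
\begin{equation}\label{e:chain}
A^{(\ell+1)}=C_b\,ee^T+\frac{C_W}{n_\ell}\sum_{j\le n_\ell}\Phi(\xi^{(\ell)}_j)\Phi(\xi^{(\ell)}_j)^T .
\end{equation}
The infinite-width covariances are $K^{(1)}=A^{(1)}$ and $K^{(\ell+1)}=T(K^{(\ell)})$, where
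\[
T(B)=C_b\,ee^T+C_W\,\E_{\xi\sim\cN(0,B)}\big[\Phi(\xi)\Phi(\xi)^T\big].
\]
Write $A=A^{(L+1)}$ and $K=K^{(L+1)}$, and assume $K\ne0$. We compare
\[
Z=(\xi^{(L+1)}_1,\dots,\xi^{(L+1)}_m)\quad\text{with}\quad G\sim\cN(0,K)^{\otimes m},
\qquad\text{in terms of}\quad \eps=\sum_{\ell=1}^L\frac1{n_\ell}.
\]
The matrices $K^{(\ell)}$ may be singular. We set $U_\ell=\ran K^{(\ell)}$ and $U=U_{L+1}$, and define $\Delta$ and $\delta$ on $U$, from the compression of $A$ to $U$. We set $\cD=\infty$ if $\ran A\ne U$. In statements about networks, the constants $c,C>0$ never depend on $m$ or on the hidden widths.

\subsection{Main results: exact rates for any number of outputs}

\begin{theorem}[\bf Entropic CLT]\label{t:ent}
Suppose that, for one choice of hidden widths $k_1,\dots,k_L\ge r$, the network with $r$ outputs and variances $(4r^2C_b,4r^2C_W)$ has finite relative entropy with respect to its Gaussian limit. Then for every $\kappa\ge1$ there is a constant $C$ such that
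\begin{equation}\label{e:main}
D(Z\|G)\le C\min\{(m\eps)^2,\,m\eps\}
\end{equation}
for all $m\ge1$ and all widths with $n_\ell\ge k_\ell$ and $\max_\ell n_\ell\le(\min_\ell n_\ell)^\kappa$.
\end{theorem}

Thus, for every activation, two properties of the family of networks with variances $(tC_b,tC_W)$, $t>0$, are equivalent. The first is that each of them, with $r$ outputs, has finite entropy at some widths $\ge r$. The second is that each of them satisfies \eqref{e:main} for large widths. For the following class the hypothesis takes a simpler form.

\begin{defin}\label{d:tame}
The activation is \emph{tame} if $\R$ is partitioned into finitely many intervals, on each of which $\sigma$ agrees, with its derivatives up to order $q$, with a function (a \emph{piece}) that is holomorphic and bounded by $\exp(C(1+|z|)^C)$ on
\[
\mathbb S=\{z\in\mathbb C:|\mathrm{Im}\,z|<c_0(1+|\mathrm{Re}\,z|)\},\qquad\text{for some }c_0>0 .
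\]
\end{defin}

Tanh, Sigmoid, Softplus, GELU, Swish, Mish, erf, sine and polynomials are tame with a single piece. ReLU, leaky ReLU, ELU, SELU and all piecewise polynomials are tame.

\begin{theorem}[\bf Dichotomy]\label{t:tame}
If $\sigma$ is tame, exactly one of the following holds.
\begin{enumerate}
\item[(a)] The relation $Z\ll G$ fails for all widths $n_\ell\ge r$ and all $m\ge r$.
\item[(b)] The hypothesis of Theorem \ref{t:ent} holds, and hence so does its conclusion.
\end{enumerate}
Case {\rm(b)} occurs, with $k_1=\dots=k_L=r$, if $\sigma$ has a single piece. The same is true if $K^{(1)}$ is invertible and no piece is constant.
\end{theorem}

For lower bounds we must exclude some networks that are exactly Gaussian.

\begin{hyp}\label{h:low}
The function $\sigma^2$ is not almost everywhere constant, and either $C_b>0$ or $x^{(1)}\ne0$.
\end{hyp}

Suppose that $n\to\infty$ and $n/n_\ell\to\alpha_\ell\in(0,\infty)$ for $1\le\ell\le L$. Then $\sqrt n\,\Delta$ converges in law to a centred Gaussian symmetric matrix $\Xi$, and $n\,\E\Delta$ converges to a matrix $\mu$. Both are given in \eqref{e:limits}. Let $\theta_1,\theta_2,\dots$ be the eigenvalues of the covariance operator of $\Xi$ for the Hilbert--Schmidt product, and let $\Xi'$ be an independent copy of $\Xi$.

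\begin{theorem}[\bf Exact asymptotics]\label{t:exact}
Suppose that Assumption \ref{h:low} and the hypothesis of Theorem \ref{t:ent} hold. Along widths as above, and for every sequence $m=m(n)\ge1$,
\begin{equation}\label{e:exact}
D(Z\|G)\sim\frac12\sum_j\Big[\frac{m\theta_j}{2n}-\log\Big(1+\frac{m\theta_j}{2n}\Big)\Big]
+\frac m{n^2}\Big(\frac14\|\mu\|^2+\frac18\,\E\tr\big[(\Xi\Xi')^2\big]\Big),
\end{equation}
in the sense that the ratio of the two sides tends to $1$.
\end{theorem}

The last two results need no entropy hypothesis. The first of them applies to ReLU.

\begin{theorem}[\bf Distances]\label{t:dist}
For all widths and all $m\ge1$,
\begin{equation}\label{e:dist}
d_{TV}(Z,G)\le C\min\{m\eps,1\},\qquad W_2(Z,G)\le C\min\{m\eps,\sqrt{m\eps}\},
\end{equation}
and $D(G\|Z)\le C(m\eps)^2$ whenever $m\eps\le c$.

Suppose in addition that Assumption \ref{h:low} holds, and that either $n_L\le\kappa\min_\ell n_\ell$ for a fixed $\kappa$, or the function $g(a)=\E_{x\sim\cN(0,a)}[\sigma(x)^2]$ has no critical point in $(0,\infty)$. Then, for $\eps$ small enough, these three inequalities and \eqref{e:main} hold in the reverse direction, with a constant $c>0$ in place of $C$.
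\end{theorem}

\begin{theorem}[\bf Uniformity in the inputs]\label{t:unif}
Let $C_b>0$ and $s=\max\{1,d(q+1)-1\}$. Suppose that $\sigma\in C^s(\R)$ is not a polynomial and that $\sigma^{(s)}$ is polynomially bounded. Then the constants in the upper bounds of Theorem \ref{t:dist} can be chosen the same for all $d$-tuples of distinct inputs in a given ball.
\end{theorem}

\subsection{Remarks on the main results}

\begin{remark}
The vector in \cite[Theorem 5]{CP} consists of some coordinates of $Z$, so that theorem follows from \eqref{e:dist} with $m=1$. For fixed $m$, the bound \eqref{e:main} implies both of its estimates by the inequalities of Pinsker and Talagrand. Theorem \ref{t:dist} also shows that, for comparable widths, $m$ neurons converge jointly to their limit in total variation if and only if $m=o(n)$.
\end{remark}

\begin{remark}
Case (a) of Theorem \ref{t:tame} does occur. Let $C_b>0$. With positive probability all hidden pre-activations lie in any prescribed open interval. On this event $\xi^{(L+1)}_1\in\R e$ if $\sigma$ is constant on the interval, and $\xi^{(L+1)}_1\in U_1$ if $\sigma$ is affine there. For $q=0$ and continuous non-polynomial $\sigma$, the matrix $K$ is invertible \cite{CCMO}. Hence, for $q=0$, $C_b>0$ and $d\ge2$, the entropic CLT never holds for ReLU. For leaky ReLU, ELU and SELU it holds exactly when the inputs are affinely independent.
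\end{remark}

\begin{remark}
Smoothness cannot replace tameness. Take $\sigma(x)=e^{-1/x^2}$, $C_b=0$, $L=2$, $q=0$ and one non-zero input. Then $A>0$ almost surely, so $Z\ll G$. For small $\eta$, with probability at least $c\eta^{n_1}$, all $|\xi^{(1)}_j|$ are at most $\eta$ and all $|\xi^{(2)}_j|^2$ are at most $A^{(2)}$; here $c$ depends on the widths. On this event $\log(1/A)\ge ce^{2/\eta^2}$. By Lemma \ref{l:finite} below, the entropy is infinite for all widths.
\end{remark}

\begin{remark}
The constants of \cite{CP} contain negative powers of $\lambda(K)$, which tends to zero when two inputs merge. Theorem \ref{t:unif} removes this dependence. It fails for ReLU. Indeed, at fixed widths the network is affine on the segment $[x-h,x+h]$ with probability tending to $1$ as $h\to0$, so $d_{TV}(Z,G)\to1$ for the three inputs $x-h,x,x+h$.
\end{remark}

\begin{remark}
We do not know whether the factor $4r^2$ in Theorem \ref{t:ent} can be removed for activations that are not tame. We do not track the dependence of the constants on $L$ and $d$.
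\end{remark}

\subsection{Application to Bayesian posteriors}

Let $\mathcal L\ge0$ be a bounded Borel likelihood on $(\R^r)^m$, with $a=\E\mathcal L(Z)>0$ and $b=\E\mathcal L(G)>0$. Let $Z_{\mathcal L}$ and $G_{\mathcal L}$ have the posterior laws. If $Z$ has density $f$ with respect to the law of $G$, the inequality $a\log(a/b)\ge a-b$ gives
\[
a\,D(Z_{\mathcal L}\|G_{\mathcal L})\le\E\big[\big(\mathcal L\cdot(f\log f-f+1)\big)(G)\big]\le\|\mathcal L\|_\infty D(Z\|G).
\]
So \eqref{e:main} passes to posteriors, with the factor $\|\mathcal L\|_\infty/a$. This is an entropic form of \cite[Theorem 6]{CP}.

\subsection{Literature review}

\subsubsection{Total variation and Wasserstein bounds}
Rates of order $n^{-1/2}$ were obtained in \cite{Apo,BT}. The rate $1/n$ was proved in dimension one in \cite{FHMNP}, in Wasserstein distances in \cite{Trev}, and in multivariate total variation in \cite{CP}, under non-degeneracy of all $K^{(\ell)}$. For Lipschitz activations and $q=0$, the bound $W_2\le C\sqrt{m\eps}$ is due to Basteri and Trevisan \cite{BT}. In the non-degenerate case Trevisan \cite{Trev} obtains $W_1\le Cm\eps$, and a bound on $W_2$ with a further factor exponential in $m$. Celli \cite{CelliE} and Nica and Ortmann \cite{NO} prove Edgeworth expansions in total variation, for fixed $m$ and invertible $K^{(\ell)}$. Lower bounds for fixed $m$ appear in \cite{FHMNP,CelliE}. Non-Gaussian weights, which we do not consider, are treated in \cite{BR,CelliG}.

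\subsubsection{Entropic limit theorems}
For sums of independent vectors, finiteness of the entropy implies its convergence \cite{Barron}, and asymptotic expansions are known \cite{BCG}. This covers one hidden layer without biases and with fixed $m$. We know of no earlier entropic CLT for deep networks. The orders $m/n$ and $(m/n)^2$ are familiar from finite de Finetti theorems \cite{DF} and from sharp propagation of chaos \cite{Lacker}.

\subsubsection{Origin of the methods}
Splitting according to the size of $A-K$ comes from \cite{Trev,CP}. Hermite expansions of conditionally Gaussian laws are used in \cite{CP,CelliE,NO}. In the non-degenerate case, the moment bounds and the Gaussian fluctuations in Proposition \ref{p:cov} go back to \cite{Hanin,Trev}. Lemma \ref{l:select} iterates the classical choice of a basis of maximal volume, known as a barycentric spanner \cite{AK}. Kergin interpolation was used to treat colliding points of Gaussian fields in \cite{GS}. The main new step is the comparison of a wide network with a single narrow one in Proposition \ref{p:dom}.

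\subsection{Structure of the paper}
Section \ref{s:pre} collects standard tools, and Section \ref{s:abs} proves Theorem \ref{t:abs}. Section \ref{s:cov} proves Theorem \ref{t:dist}. Sections \ref{s:ent}, \ref{s:exact} and \ref{s:unif} prove Theorems \ref{t:ent}--\ref{t:tame}, \ref{t:exact} and \ref{t:unif}, respectively. The Appendix contains the small-ball estimate needed for Theorem \ref{t:tame}.

\section{Preliminaries}\label{s:pre}

\subsection{Entropy}
We use the following facts from \cite{PW}. Relative entropy is convex, decreases under measurable maps, and is superadditive when the reference law is a product. Relative entropy and mutual information $I(\cdot\,;\cdot)$ are lower semicontinuous under convergence in law. Pinsker's inequality reads $2d_{TV}^2\le D$. For $f$ bounded below,
\begin{equation}\label{e:DV}
\E f(X)\le D(X\|Y)+\log\E e^{f(Y)} .
\end{equation}
We also use Talagrand's inequality $W_2(\nu,\gamma)^2\le2D(\nu\|\gamma)$ \cite{Tal}. Here and below $\gamma$ is a standard Gaussian measure, in any dimension, and $\|\cdot\|_a$ is the norm of $L^a(\gamma)$.

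\subsection{Hermite expansions}
Let $\phi$ be the density of $\gamma$ and $\mathbf H_j=(-1)^j\nabla^j\phi/\phi$. For a tensor $S$ of order $j$, the polynomial $\langle S,\mathbf H_j\rangle$ has squared $L^2$ norm $j!\,\|\mathrm{Sym}\,S\|^2$. Different orders are orthogonal, and by hypercontractivity the $L^4$ norm is at most $3^{j/2}$ times the $L^2$ norm \cite[Chapter 2]{NP}. For a symmetric matrix $B$ put $Q_k(B)=\langle B^{\otimes k},\mathbf H_{2k}\rangle/(2^kk!)$. Since $(2k)!\le4^kk!^2$,
\begin{equation}\label{e:Q}
\|Q_k(B)\|_2\le\|B\|^k,\qquad\|Q_k(B)\|_4\le3^k\|Q_k(B)\|_2 .
\end{equation}
Counting permutations of the indices gives
\begin{equation}\label{e:Q12}
\|Q_1(B)\|_2^2=\tfrac12\|B\|^2,\qquad
\int Q_2(B)Q_2(B')\,d\gamma=\tfrac18(\tr BB')^2+\tfrac14\tr[(BB')^2].
\end{equation}
If $\|B\|<1$, the density of $\cN(0,I+B)$ with respect to $\gamma$ is $f_B=\sum_{k\ge0}Q_k(B)$. Indeed, the series converges in $L^2$, and the Fourier transform of $Q_k(B)\gamma$ at $y$ is $e^{-|y|^2/2}(-\langle y,By\rangle/2)^k/k!$.

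\section{Entropy and distances for conditionally Gaussian vectors}\label{s:abs}

\begin{proof}[Proof of Theorem \ref{t:abs}]
A linear change of variables reduces the proof to $K=I$, so that $G\sim\gamma$ on $\R^{md}$. Let $B$ be the block diagonal matrix with $m$ blocks equal to $\Delta1_E$, and let $\pi=\PP(E^c)$. Then $\|B\|\le1/6$, $\E\|B\|^2\le v$ and $\pi\le36v$. Put
\begin{equation}\label{e:u}
u=\E f_B-1=Q_1(\E B)+\sum_{k\ge2}\E Q_k(B).
\end{equation}
By \eqref{e:Q},
\begin{equation}\label{e:ubound}
\|u-Q_1(\E B)\|_4\le18v,\qquad\|u\|_4\le18\rho,\qquad\|u\|_2\le(1-\pi)/5 .
\end{equation}
Let $\nu'$ and $\nu''$ be the laws of $F$ given $E$ and given $E^c$; terms of weight zero are omitted. Then $\nu'$ has density $f=1+u/(1-\pi)$, and
\begin{equation}\label{e:split}
\mathrm{Law}(F)=(1-\pi)\nu'+\pi\nu''=(1+u)\gamma+\pi(\nu''-\gamma).
\end{equation}

\emph{Upper bounds.} By \eqref{e:split}, $|d_{TV}(F,G)-\frac12\|u\|_1|\le\pi$, which gives the upper bound in \eqref{e:a1}. Since $\log f\le f-1$,
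\[
(1-\pi)D(\nu'\|\gamma)\le\|u\|_2^2/(1-\pi)\le C\rho^2 .
\]
The last step uses the second bound of \eqref{e:ubound} if $\pi\le1/2$. If $\pi>1/2$, it uses the third bound and $\rho\ge1/72$. By convexity, $\pi D(\nu''\|\gamma)\le m\E[\cD1_{E^c}]$, and \eqref{e:a2} follows. The coupling in Assumption \ref{h:abs} and the inequality $\|\sqrt{I+\Delta}-I\|\le\delta$ give $\pi W_2(\nu'',\gamma)^2\le m\E[\delta^21_{E^c}]$. Convexity of $W_2^2$ and Talagrand's inequality now give the upper bound in \eqref{e:a3}.

Let $\pi\le1/2$. Since $\mathrm{Law}(F)\ge(1-\pi)\nu'$ and $f-1-\log f\le(f-1)^2/f$,
\[
D(G\|F)\le2\pi+\|f-1\|_4^2\,\|1/f\|_2 .
\]
If $b_i$ are the eigenvalues of $B$, then $\int f_B^{-2}d\gamma=\prod_i(1+b_i)^{3/2}(1+3b_i)^{-1/2}\le e^{C\|B\|^2}$. As $f=\E[f_B|E]$, Jensen's inequality gives $\|1/f\|_2\le C$. This proves the last claim of the theorem.

\emph{Lower bounds.} We construct $h:\R^m\to\R$, bounded and Lipschitz with absolute constants, such that for $N\sim\cN(0,I_m)$ and all $a\ge0$,
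\begin{equation}\label{e:test}
\E h(\sqrt aN)=\beta(a)^2,\qquad\beta(1)=0,\qquad|\beta(a)|\ge c\min(\sqrt m\,|a-1|,1).
\end{equation}
For $m=1$ take $h(x)=\cos(\sqrt2x)-2e^{-1/2}\cos x+e^{-1}$, so that $\beta(a)=e^{-a/2}-e^{-1/2}$.

For $m\ge2$ let $k=\lfloor m/2\rfloor$, and let $\chi$ be the norm of a standard Gaussian vector in $\R^k$. Set $h_0(x)=\tanh(|x|-\sqrt k)-\E\tanh(\chi-\sqrt k)$ on $\R^k$. Let $h$ be the product of the values of $h_0$ on two disjoint blocks of $k$ coordinates. Then
\[
\beta(a)=\E\big[\tanh(\sqrt a\chi-\sqrt k)-\tanh(\chi-\sqrt k)\big].
\]
The integrand has constant sign. On $\{0\le\chi-\sqrt k\le1\}$, whose probability is bounded below uniformly in $k$, its modulus is at least $c\min(\sqrt k|\sqrt a-1|,1)$. This gives \eqref{e:test}.

For a unit vector $y\in\R^d$, apply $h$ to the $m$ projections of $F$ and of $G$ on $y$. This shows that $d_{TV}(F,G)$ and $W_2(F,G)$ are at least $c\,\E\min(m\langle y,\Delta y\rangle^2,1)$. Now sum over the coordinate vectors $y$ and the normalised sums of two of them. Both distances are then at least $c_dv$, which completes \eqref{e:a3}.

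Finally, H\"older's inequality and \eqref{e:Q} give $\|Q_1\|_1\ge\|Q_1\|_2^3/\|Q_1\|_4^2\ge\|Q_1\|_2/9$. With \eqref{e:Q12} and \eqref{e:ubound} we get $d_{TV}(F,G)\ge c\|\E B\|-Cv$. Since $\rho=\|\E B\|+v$, the two lower bounds together give \eqref{e:a1}.
\end{proof}

\section{Covariance estimates and bounds on the distances}\label{s:cov}

By induction in \eqref{e:chain}, all moments of $A^{(\ell)}$ are bounded uniformly in the widths. Set $M_\ell=A^{(\ell+1)}-T(A^{(\ell)})$ and $M=(M_1,\dots,M_L)$. Given the earlier layers, $M_\ell$ is an average of $n_\ell$ independent centred matrices. The Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{e:M}
\E\|M_\ell\|^a\le C_a\,n_\ell^{-a/2},\qquad a\ge1 .
\end{equation}

The space $U_{\ell+1}$ is the smallest subspace that contains $\sqrt{C_b}\,e$ and $\Phi(\xi)$ for Lebesgue-almost every $\xi\in U_\ell$. In particular, the spaces $U_\ell$ do not change when $(C_b,C_W)$ is multiplied by a positive constant. Let $\mathcal S_\ell$ be the space of symmetric matrices with range in $U_\ell$, and let
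\[
\cO_\ell=\{B\in\mathcal S_\ell:\tfrac12K^{(\ell)}\preceq B\preceq2K^{(\ell)}\}.
\]
This is a neighbourhood of $K^{(\ell)}$ in $\mathcal S_\ell$. For $B\in\cO_\ell$ the law $\cN(0,B)$ has a density on $U_\ell$. Differentiating this density in $B$ shows that $T:\cO_\ell\to\mathcal S_{\ell+1}$ is smooth. Also, $M_\ell\in\mathcal S_{\ell+1}$ almost surely on $\{A^{(\ell)}\in\cO_\ell\}$.

Consider the recursion $B_1=K^{(1)}$, $B_{\ell+1}=T(B_\ell)+h_\ell$, with $h_\ell\in\mathcal S_{\ell+1}$. Fix $\eta>0$ so small that $B_\ell\in\cO_\ell$ for all $\ell\le L+1$ whenever $\max_\ell\|h_\ell\|\le\eta$. For such $h$, the map $\cH(h)=K^{-1/2}B_{L+1}K^{-1/2}-I$, with values in the symmetric matrices on $U$, is smooth, and $\cH(0)=0$. By induction, almost surely,
\begin{equation}\label{e:good}
\|M_j\|\le\eta\text{ for all }j<\ell\quad\Longrightarrow\quad A^{(\ell)}\in\cO_\ell .
\end{equation}
On the event $\cG=\{\max_\ell\|M_\ell\|\le\eta\}$ we thus have $\ran A=U$ and $\Delta=\cH(M)$. We also have $\frac12I\preceq I+\Delta\preceq2I$ there, so that
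\begin{equation}\label{e:Dgood}
\cD\le C\delta^2\quad\text{and}\quad\cD=\tfrac14\delta^2+O(\delta^3)\qquad\text{on }\cG .
\end{equation}
Let $\cH'$ and $\cH''$ be the first two derivatives of $\cH$ at $0$. Extend them to all tuples of symmetric matrices by orthogonal projection.

\begin{prop}\label{p:cov}
{\rm(i)} For every $a\ge1$ we have $\PP(\cG^c)\le C_a\eps^a$, $\E\delta^a\le C_a\eps^{a/2}$ and $\|\E\Delta\|\le C\eps$.

{\rm(ii)} If $n\to\infty$ and $n/n_\ell\to\alpha_\ell$, then $\sqrt n\,\Delta\to\Xi$ in law and $n\,\E\Delta\to\mu$, where
\begin{equation}\label{e:limits}
\Xi=\cH'(\Gamma),\qquad\mu=\tfrac12\E\,\cH''(\Gamma,\Gamma).
\end{equation}
Here $\Gamma=(\Gamma_1,\dots,\Gamma_L)$ has independent centred Gaussian components, and $\Gamma_\ell$ has the covariance of $\sqrt{\alpha_\ell}\,C_W\Phi(\xi)\Phi(\xi)^T$ with $\xi\sim\cN(0,K^{(\ell)})$.

{\rm(iii)} Under the additional hypotheses of Theorem \ref{t:dist}, $\PP(\delta^2\ge c\eps)\ge c$ for small $\eps$.
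\end{prop}

\begin{proof}
The bound on $\PP(\cG^c)$ follows from \eqref{e:M}. Taylor's formula on $\cG$ and H\"older's inequality on $\cG^c$ give
\[
\Delta=\cH'(M)+\tfrac12\cH''(M,M)+R,\qquad\E\|R\|^a\le C_a\eps^{3a/2}.
\]
Since $\E M=0$, this proves (i).

We have $\PP(A^{(\ell)}\in\cO_\ell)\to1$ and $A^{(\ell)}\to K^{(\ell)}$ in probability. By Lyapunov's CLT, the characteristic function of $\sqrt nM_\ell$ given the earlier layers converges in probability to that of $\Gamma_\ell$. Successive conditioning gives $\sqrt nM\to\Gamma$ in law. Moments converge by \eqref{e:M}, and (ii) follows.

For (iii), let the subscript $11$ denote the diagonal entry corresponding to the value at $x^{(1)}$. Then $T(B)_{11}=C_b+C_Wg(B_{11})$, and all $K^{(\ell)}_{11}$ are positive. On $\cG$,
\[
(A-K)_{11}=\sum_\ell c_\ell(M_\ell)_{11}+O(\|M\|^2),\qquad c_\ell=\prod_{j=\ell+1}^LC_Wg'(K^{(j)}_{11}),\quad c_L=1 .
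\]
The terms of the sum are orthogonal in $L^2(\PP)$. The variance of $\sigma^2$ under $\cN(0,a)$ is positive and continuous in $a>0$, so $\E(M_\ell)_{11}^2\ge c/n_\ell$ for small $\eps$. Either hypothesis gives $\sum_\ell c_\ell^2/n_\ell\ge c\eps$. Hence $\E\delta^2\ge c\eps$ for small $\eps$. As $\E\delta^4\le C\eps^2$, the Paley--Zygmund inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dist}]
Since $W_2(Z,G)\le C\sqrt m$ always holds, we may assume that $\eps$ is small. The moment bounds of Proposition \ref{p:cov}(i) then hold under $\PP(\cdot\,|\cG)$ as well, and under this measure Assumption \ref{h:abs} holds on $U$. By \eqref{e:rho} and Markov's inequality,
\begin{equation}\label{e:rhonet}
\rho\le Cm\eps,\qquad\PP(E^c)+m\,\E[\delta^21_{E^c}]\le C_a(m\eps)^a\quad(a\ge1),
\end{equation}
under either measure. Theorem \ref{t:abs} and the coupling bound $W_2^2\le Cm\E\delta^2$ give the upper bounds for the law of $Z$ given $\cG$. Removing the conditioning costs at most $\PP(\cG^c)$ in $d_{TV}$, at most $m\E[(\tr A+\tr K)1_{\cG^c}]$ in $W_2^2$, and at most $-\log\PP(\cG)$ in $D(G\|\cdot)$. Each cost is $O(m\eps^2)$.

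For the lower bounds, project $Z$ orthogonally on $U^m$, which does not increase the distances to $G$. Proposition \ref{p:cov}(iii) gives $v\ge c\min(m\eps,1)$. By Theorem \ref{t:abs}, both distances are at least $c\min(m\eps,1)$. If $m\eps>1$, form $\lfloor m/m'\rfloor$ disjoint blocks of $m'=\lfloor1/\eps\rfloor$ outputs. Every coupling has quadratic cost at least $c$ on each block, so $W_2^2\ge cm\eps$. The lower bounds on the entropies follow from the inequalities of Pinsker and Talagrand.
\end{proof}

\begin{remark}\label{r:const}
The proof of the upper bounds works in any basis of $\R^r$, and it never differentiates $T$ at $K^{(1)}$. Its constants depend only on $L,r,C_b,C_W$, on upper bounds for $|e|$, $\|K^{(1)}\|$ and the polynomial growth of $\Phi$, and on a lower bound for the non-zero eigenvalues of $K^{(2)},\dots,K^{(L+1)}$.
\end{remark}

\section{The entropic central limit theorem}\label{s:ent}

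For a positive semi-definite matrix $B$, let $X(B)=\log^-\det_UB$ if $\ran B=U$, and $X(B)=\infty$ otherwise. Here $\det_U$ is the determinant of the compression to $U$, and $\log^-x=\max(-\log x,0)$. Then
\begin{equation}\label{e:DX}
\cD\le C(1+\|A\|)+X(A).
\end{equation}

\begin{lemma}\label{l:finite}
Let $m\ge r$. Then $Z\ll G$ if and only if $\ran A=U$ almost surely, and $D(Z\|G)<\infty$ if and only if $\E X(A)<\infty$.
\end{lemma}

\begin{proof}
Almost surely the $m$ components of $Z$ span $\ran A$, and those of $G$ span $U$. Conversely, if $\ran A=U$, the conditional law of $Z$ has a density on $U^m$. This gives the first claim.

By convexity $D(Z\|G)\le m\E\cD$, so $\E X(A)<\infty$ suffices for finite entropy. Conversely, let the entropy be finite, and let $\Lambda(Z)$ be the volume spanned by the first $\dim U$ components of $Z$. Up to a constant factor, $\Lambda(G)$ is a product of independent $\chi$ variables, so $\E\Lambda(G)^{-1/2}<\infty$. Then \eqref{e:DV} gives $\E\log^-\Lambda(Z)<\infty$. Finally, $\Lambda(Z)$ has the law of $(\det_UA/\det_UK)^{1/2}\Lambda(G)$, with $G$ independent of $A$. Hence $\E X(A)<\infty$.
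\end{proof}

We next show that the covariance created by a wide layer is controlled by a bounded number of its neurons.

\begin{lemma}\label{l:select}
Let $r\le k\le n$ and $y_1,\dots,y_n\in\R^r$. There is a set $S$ of $k$ indices such that
\[
\frac1n\sum_{i\le n}y_iy_i^T\preceq\frac{2r^2}k\sum_{j\in S}y_jy_j^T .
\]
\end{lemma}

\begin{proof}
Among the $y_i$ choose a basis of their span with maximal volume, and enlarge its index set to a set $S_1$ of size $r$. By Cramer's rule, each $y_i$ has coordinates in $[-1,1]$ in this basis. So $y_iy_i^T\preceq r\sum_{j\in S_1}y_jy_j^T$ by Cauchy--Schwarz. Remove $S_1$ and repeat, to obtain $\lfloor k/r\rfloor\ge k/(2r)$ disjoint sets. Let $S$ be any set of size $k$ containing them. Averaging over these sets gives $y_iy_i^T\preceq(2r^2/k)\sum_{j\in S}y_jy_j^T$ for $i\notin S$. Sum over $i\notin S$ and add the terms with $i\in S$.
\end{proof}

\begin{prop}\label{p:dom}
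Under the hypothesis of Theorem \ref{t:ent}, and for the widths allowed there, $\E[\cD1_{\cG^c}]\le C_a\eps^a$ for every $a\ge1$.
\end{prop}

\begin{proof}
Let $t=4r^2$ and $\bar n=\max_\ell n_\ell$. The matrices $A^{(\ell)}$ form a Markov chain; let $\mathsf P_\ell$ be its transition operator from layer $\ell$ to layer $\ell+1$. Let $B^{(\ell)}$ and $\mathsf Q_\ell$ be the same objects for the network with widths $k_\ell$ and variances $(tC_b,tC_W)$. Its Gaussian limit also has support $U$, so $\E X(B^{(L+1)})<\infty$ by Lemma \ref{l:finite}.

For positive semi-definite matrices write $\Sigma\lhd\Sigma'$ if $2\Sigma\preceq\Sigma'\preceq t\bar n\Sigma$. Such matrices have the same range, and on this range
\begin{equation}\label{e:ratio}
\frac{d\cN(0,\Sigma)}{d\cN(0,\Sigma')}(\xi)\le(t\bar n)^{r/2}\exp\big(-\tfrac14\langle\xi,\Sigma^{-1}\xi\rangle\big).
\end{equation}
For Borel functions with values in $[0,\infty]$, write $f\lhd f'$ if $f(\Sigma)\le f'(\Sigma')$ whenever $\Sigma\lhd\Sigma'$. We have $A^{(1)}\lhd B^{(1)}=tA^{(1)}$ and $X\lhd X+r\log(t\bar n)$.

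\emph{Step 1: if $f\lhd f'$, then $\mathsf P_\ell f\lhd C\bar n^C\mathsf Q_\ell f'$.}
Let $\Sigma\lhd\Sigma'$. Draw $\xi_1,\dots,\xi_{n_\ell}$ independently from $\cN(0,\Sigma)$, and let $\Sigma^+$ be the matrix given by \eqref{e:chain}. For a set $S$ of $k_\ell$ indices put
\[
\Sigma_S=t\Big(C_b\,ee^T+\frac{C_W}{k_\ell}\sum_{j\in S}\Phi(\xi_j)\Phi(\xi_j)^T\Big).
\]
Every $S$ satisfies $\Sigma_S\preceq t\bar n\Sigma^+$, and by Lemma \ref{l:select} some $S$ satisfies $2\Sigma^+\preceq\Sigma_S$. Hence
\begin{equation}\label{e:union}
f(\Sigma^+)\le\sum_Sf'(\Sigma_S).
\end{equation}
There are at most $\bar n^{k_\ell}$ terms. By \eqref{e:ratio}, each has expectation at most $(t\bar n)^{rk_\ell/2}\,\mathsf Q_\ell f'(\Sigma')$.

\emph{Step 2: a deviation gains every power of the width.} Define
\[
\mathsf P^*_\ell f(\Sigma)=1_{\{\Sigma\in\cO_\ell\}}\,\E\big[f(\Sigma^+)1_{\{\|\Sigma^+-T(\Sigma)\|>\eta\}}\big].
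\]
We claim that $f\lhd f'$ implies $\mathsf P^*_\ell f\lhd C_an_\ell^{-a}\bar n^C\mathsf Q_\ell f'$ for every $a\ge1$, with the exponent $C$ independent of $a$.

Let $\Sigma\in\cO_\ell$ and fix $S$ in \eqref{e:union}. Split the centred sum $\Sigma^+-T(\Sigma)$ into its terms outside $S$ and its terms in $S$. On the event in question, one of the two parts has norm greater than $\eta/2$. For the first part this has probability at most $C_an_\ell^{-a}$, as in \eqref{e:M}, and it is independent of $\Sigma_S$. For the second part, the indicator of this event is at most
\[
C_an_\ell^{-a}\prod_{j\in S}(1+|\xi_j|)^{C_a},
\]
by the polynomial growth of $\Phi$. Since $\cO_\ell$ is bounded, the exponential in \eqref{e:ratio} absorbs this product. The computation of Step 1 now proves the claim.

\emph{Step 3.} On $\cG^c$, consider the first $\ell$ with $\|M_\ell\|>\eta$. By \eqref{e:good}, $A^{(\ell)}\in\cO_\ell$. Apply Steps 1 and 2 from the last layer to the first:
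\begin{align*}
\E[X(A)1_{\cG^c}]&\le\sum_{\ell=1}^L\big(\mathsf P_1\cdots\mathsf P_{\ell-1}\mathsf P^*_\ell\mathsf P_{\ell+1}\cdots\mathsf P_LX\big)(A^{(1)})\\
&\le C_a\eps^a\,\bar n^C\big(\E X(B^{(L+1)})+r\log(t\bar n)\big).
\end{align*}
Since $\bar n\le C\eps^{-\kappa}$ and $a$ is arbitrary, this decays faster than any power of $\eps$. The other term of \eqref{e:DX} is handled by Cauchy--Schwarz and Proposition \ref{p:cov}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ent}]
By Proposition \ref{p:dom}, $\ran A=U$ almost surely, so Assumption \ref{h:abs} holds on $U$. With \eqref{e:Dgood} we get $D(Z\|G)\le m\E\cD\le Cm\eps$. With \eqref{e:rhonet} we also get
\begin{equation}\label{e:tail}
m\,\E[\cD1_{E^c}]\le C_a(m\eps)^a,\qquad a\ge1 .
\end{equation}
Then \eqref{e:a2} gives $D(Z\|G)\le C(m\eps)^2$.
\end{proof}

For Theorem \ref{t:tame} we need the following estimate, proved in the Appendix. Write $Y^{(\ell)}=(\Phi(\xi^{(\ell)}_j))_{j\le n_\ell}$.

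\begin{prop}\label{p:small}
Let $\sigma$ be tame and fix the widths. For every polynomial $\Theta$ and every $a\ge1$,
\[
\PP\big(0<|\Theta(Y^{(L)})|\le e^{-s}\big)=O(s^{-a})\qquad\text{as }s\to\infty .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:tame}]
By \eqref{e:main}, (b) excludes (a). Suppose that (a) fails for some widths $k_\ell\ge r$. Multiplying the variances by $4r^2$ changes neither the null sets of the law of the parameters nor those of the Gaussian limit. By Lemma \ref{l:finite}, the enlarged network satisfies $\ran A=U$ almost surely. Now $\det_UA$ is a polynomial in $Y^{(L)}$, so Proposition \ref{p:small} gives $\E X(A)<\infty$. Lemma \ref{l:finite} yields (b).

For the last assertions, it suffices to show that $\{\xi\in U_\ell:\Phi(\xi)\in W\}$ is a null set in $U_\ell$ for every proper subspace $W$ of $U_{\ell+1}$ containing $\sqrt{C_b}\,e$. Indeed, given $\ran A^{(\ell)}=U_\ell$, each new term of \eqref{e:chain} then raises the rank almost surely until the range is $U_{\ell+1}$. So $\ran A=U$ when all widths equal $r$.

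If $\sigma$ has a single piece, this set is the zero set of an analytic map on $U_\ell$. The map is not identically zero, by minimality of $U_{\ell+1}$, so the set is null. If no piece is constant, the Jacobian matrix of $\Phi$ is almost everywhere triangular with non-zero diagonal, since its diagonal entries are values of $\sigma'$. Preimages of null subsets of $\R^r$ are then null. Starting from $U_1=\R^r$, this gives $U_\ell=\R^r$ for all $\ell$, and the required property.
\end{proof}

\section{Exact asymptotics of the entropy}\label{s:exact}

\begin{proof}[Proof of Theorem \ref{t:exact}]
We work on $U$ and change variables so that $K=I$. Put $t=m/n$. By passing to subsequences, we may assume that $t$ converges in $[0,\infty]$. By \eqref{e:Dgood} and Propositions \ref{p:cov} and \ref{p:dom},
\begin{equation}\label{e:ED}
n\,\E\cD\to\tfrac14\E\|\Xi\|^2=\tfrac14\sum_j\theta_j>0 .
\end{equation}

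\emph{Case 1: $t\to0$.} Let $u$ and $\pi$ be as in Section \ref{s:abs}. By \eqref{e:ubound} and \eqref{e:rhonet}, $\|u\|_4=O(t)$ and $\pi=O(t^3)$. For $x\ge-1$ we have $(1+x)\log(1+x)-x\le x^2/2+|x|^3$. With \eqref{e:split}, convexity and \eqref{e:tail}, this gives $D(Z\|G)\le\frac12\|u\|_2^2+O(t^3)$.

For the converse, use \eqref{e:DV} with $f=u1_{\{|u|\le1\}}$, and the inequalities $\log x\le x-1$ and $e^f-1\le f+f^2/2+|f|^3$. By \eqref{e:split},
\[
D(Z\|G)\ge\int\big(fu-\tfrac12f^2-|f|^3\big)d\gamma-2\pi=\tfrac12\|u\|_2^2+O(t^3).
\]

The terms of \eqref{e:u} are orthogonal, and those with $k\ge3$ have total $L^2$ norm $O(t^{3/2})$. By \eqref{e:Q12} and Proposition \ref{p:cov},
\[
\|u\|_2^2=\frac m{2n^2}\|\mu\|^2+\frac{t^2}8\,\E(\tr\Xi\Xi')^2+\frac m{4n^2}\,\E\tr[(\Xi\Xi')^2]+o(t^2).
\]
Since $\E(\tr\Xi\Xi')^2=\sum_j\theta_j^2$, the two sides of \eqref{e:exact} differ by $o(t^2)$. This suffices, because $D(Z\|G)\ge ct^2$ by Theorem \ref{t:dist}.

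\emph{Case 2: $t\to2\tau\in(0,\infty)$.} Write the outputs as $Z_i=\sqrt{I+\Delta}\,N_i$. Let
\[
S=\sqrt{\frac m2}\Big(\frac1m\sum_iZ_iZ_i^T-I\Big),
\]
and let $S_0$ be the same statistic of the $N_i$. The matrix $S_0$ is independent of $\Delta$ and converges in law to a standard Gaussian element $N$ of the space of symmetric matrices. Since $S=\sqrt{I+\Delta}\,S_0\sqrt{I+\Delta}+\sqrt{m/2}\,\Delta$, the pair $(\sqrt n\Delta,S)$ converges in law to $(\Xi,N+\sqrt\tau\,\Xi)$, with $N$ independent of $\Xi$. By lower semicontinuity,
\[
\liminf D(Z\|G)\ge D(N+\sqrt\tau\,\Xi\,\|\,N)=\psi(\tau):=\tfrac12\sum_j\big[\tau\theta_j-\log(1+\tau\theta_j)\big].
\]
In the same way,
\[
\liminf I(\Delta;Z)\ge I(\Xi;N+\sqrt\tau\,\Xi)=\tfrac12\sum_j\log(1+\tau\theta_j).
\]
The chain rule gives $D(Z\|G)=m\E\cD-I(\Delta;Z)$. So \eqref{e:ED} yields $\limsup D(Z\|G)\le\psi(\tau)$. The right side of \eqref{e:exact} also tends to $\psi(\tau)>0$.

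\emph{Case 3: $t\to\infty$.} By \eqref{e:ED}, $\limsup D(Z\|G)/t\le\frac14\sum_j\theta_j$. Fix $\tau>0$ and split the outputs into blocks of size $\lfloor2\tau n\rfloor$. Superadditivity and Case 2 give $\liminf D(Z\|G)/t\ge\psi(\tau)/(2\tau)$, which tends to $\frac14\sum_j\theta_j$ as $\tau\to\infty$. The right side of \eqref{e:exact}, divided by $t$, has the same limit.
\end{proof}

\section{Uniformity in the inputs}\label{s:unif}

\begin{proof}[Proof of Theorem \ref{t:unif}]
Let $\mathbb B$ be the closed ball containing the inputs. Let $\cP$ be the space of polynomials of degree at most $s$ on $\R^{n_0}$, with a fixed Euclidean norm. We use Kergin interpolation \cite{Kergin,MM}: for $f\in C^s(\mathbb B)$ there is $P\in\cP$ with
\begin{equation}\label{e:kergin}
\cJ P=\cJ f,\qquad\|P\|\le C\|f\|_{C^s(\mathbb B)},
\end{equation}
where $C$ does not depend on the inputs. Here each input is taken $q+1$ times as a node. The bound holds because the formula of \cite{MM} expresses $P$ through averages of derivatives of $f$ over simplices spanned by the nodes. All constants below are independent of the inputs.

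In particular $\cJ:\cP\to\R^r$ is onto. Give $\R^r$ the Euclidean quotient norm $|\xi|_*=\min\{\|P\|:\cJ P=\xi\}$, and work in an orthonormal basis for it. The original norm is at most $C|\cdot|_*$, so it suffices to bound $W_2$ for the new norm. The other quantities do not depend on the basis.

We check the conditions of Remark \ref{r:const}. Clearly $|e|_*\le C$ and $\|K^{(1)}\|\le C$. Since $\Phi(\cJ P)=\cJ(\sigma\circ P)$, the bound \eqref{e:kergin} gives $|\Phi(\xi)|_*\le C(1+|\xi|_*)^C$. Hence $K^{(\ell)}\preceq CI$ for all $\ell$. It remains to prove, by induction on $\ell\ge1$, that $K^{(\ell+1)}\succeq cI$.

We first note that $\cN(0,K^{(\ell)})\ge c\,\mathrm{Law}(\cJ P)$ for a Gaussian element $P$ of $\cP$ whose law does not depend on the inputs and whose support contains all affine functions. For $\ell=1$ take $P=z^{(1)}_1$ and use $C_b>0$. For $\ell\ge2$, the bounds $c_1I\preceq K^{(\ell)}\preceq CI$ give $\cN(0,K^{(\ell)})\ge c\,\cN(0,c_1I)$, and we take $P$ with covariance $c_1I$ on $\cP$.

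For a unit vector $y$, put $\nu(f)=\langle y,\cJ f\rangle_*$. Then
\[
\langle y,K^{(\ell+1)}y\rangle_*\ge c\,\E\big[\nu(\sigma\circ P)^2\big].
\]
By \eqref{e:kergin}, $\nu$ belongs to the set of functionals on $C^s(\mathbb B)$ of norm at most $C$ whose restriction to $\cP$ has norm $1$. This set does not depend on the inputs and is sequentially weak-$*$ compact. The right side is sequentially continuous on it, by dominated convergence. So it suffices to show that the right side never vanishes on this set.

If it vanished at $\nu$, then $\nu(\sigma(b+\langle w,\cdot\rangle))=0$ for all $b$ and $w$, by continuity. As in \cite{LLPS}, integrate in $b$ against a test function $\varphi$ and differentiate in $w$ at $0$. This gives $\nu(x^J)\int\sigma\varphi^{(|J|)}=0$ for every monomial $x^J$. Since $\sigma$ is not a polynomial, $\varphi$ can be chosen so that the integral is non-zero. Thus $\nu$ vanishes on $\cP$, a contradiction.
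\end{proof}

\section{Appendix: proof of Proposition \ref{p:small}}

We use Cartan's estimate \cite[Chapter I, Theorem 11]{Levin} in the following form. Let $\psi$ be holomorphic with $|\psi|\le1$ on the disc of radius $6\varrho$ about a real point $t$, and let $|\psi(t)|\ge e^{-H}$ with $H\ge1$. Then, with an absolute constant $C$,
\begin{equation}\label{e:cartan}
\mathrm{Leb}\{x\in[t-\varrho,t+\varrho]:|\psi(x)|\le e^{-s}\}\le C\varrho\,e^{-s/H},\qquad s\ge0 .
\end{equation}

\begin{lemma}\label{l:remez}
Let $R\ge2$, and let $\omega_1,\dots,\omega_k$ be real linear forms on $\R^N$ of norm at most $R$. Let $\Psi$ be holomorphic on $\{w\in\mathbb C^N:\omega_i(w)\in\mathbb S\text{ for all }i\}$, with $|\Psi|\le1$ where $|w|\le4R$. Suppose that $|\Psi(w_0)|\ge e^{-H}$ for some $H\ge1$ and some real $w_0$ with $|w_0|\le1$. Then
\[
\mathrm{Leb}\{w\in\R^N:|w|\le R,\ |\Psi(w)|\le e^{-s}\}\le R^C\exp\big(-s/(HR^C)\big),
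\]
where $C$ depends only on $N$, $k$ and $c_0$.
\end{lemma}

\begin{proof}
Fix a real unit vector $y$ and let $\psi(t)=\Psi(w_0+ty)$. Let $\mathcal Z$ consist of $0$ and the zeros of those functions $t\mapsto\omega_i(w_0+ty)$ that are not constant. Put $\varrho(t)=c(1/R+\mathrm{dist}(t,\mathcal Z))$. Then
\[
|\omega_i(y)|\,\varrho(t)\le c\big(1+|\omega_i(w_0+ty)|\big).
\]
So, if $c$ is small in terms of $c_0$, the function $\psi$ is holomorphic and bounded by $1$ on the disc of radius $6\varrho(t)$ about each $t\in[0,2R]$.

Start from $t_0=0$ and $H_0=H$. Suppose that $|\psi(t_j)|\ge e^{-H_j}$ and $t_j+\varrho(t_j)<2R$. By \eqref{e:cartan} there is $t_{j+1}\in[t_j+\varrho(t_j)/2,\,t_j+\varrho(t_j)]$ with $|\psi(t_{j+1})|\ge e^{-H_{j+1}}$, where $H_{j+1}=C_1H_j$ and $C_1$ is absolute.

As $\varrho$ is $1$-Lipschitz, each step contributes at least $1/4$ to the integral $\int_0^{2R}dt/\varrho(t)\le C\log R$. The process therefore stops after at most $C\log R$ steps, and all $H_j\le HR^C$. The intervals $[t_j,t_j+\varrho(t_j)]$ cover $[0,2R]$. Sum \eqref{e:cartan} over them, and integrate in polar coordinates about $w_0$.
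\end{proof}

\begin{proof}[Proof of Proposition \ref{p:small}]
Here constants may depend on the widths. Let $w^{(\ell)}$ be the standard Gaussian vector of normalised parameters of layer $\ell$, and let $Y^{(0)}$ be the array of jets of the coordinate functions.

Assign one interval of Definition \ref{d:tame} to each pair formed by a hidden neuron and an input. There are finitely many assignments, and we fix one. Using the corresponding pieces in place of $\sigma$ defines arrays
\[
\widetilde Y^{(0)}=Y^{(0)},\qquad\widetilde Y^{(\ell)}=F_\ell(w^{(\ell)},\widetilde Y^{(\ell-1)}),
\]
with real-analytic maps $F_\ell$. Let $\Omega_\ell$ be the event that the true pre-activations up to layer $\ell$ lie in the assigned intervals. On $\Omega_\ell$ we have $Y^{(\ell)}=\widetilde Y^{(\ell)}$. It suffices to prove the following claim for $\ell=L$.

\emph{If $\Theta$ is a polynomial and $\Theta(\widetilde Y^{(\ell)})$ is not the zero function of the parameters, then $\PP(\Omega_\ell,\,|\Theta(Y^{(\ell)})|\le e^{-s})=O(s^{-a})$ for every $a$.}

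The claim is trivial for $\ell=0$. Assume it for $\ell-1$, and put $\Psi_Y(w)=\Theta(F_\ell(w,Y))$. All pre-activations of layer $\ell$ vanish at $w=0$, so each derivative $\Theta_\alpha(Y)=\partial^\alpha\Psi_Y(0)$ is a polynomial in $Y$. By analyticity, there is $\alpha$ such that $\Theta_\alpha(\widetilde Y^{(\ell-1)})$ is not the zero function.

Let $R\ge2$, and suppose that $|Y|\le cR$ and $|\Theta_\alpha(Y)|\ge e^{-R}$. For $c$ small, the pre-activations are linear forms in $w$ of norm at most $R$. After decreasing $c_0$, Cauchy's estimates extend the growth bound of Definition \ref{d:tame} to the derivatives of the pieces. Hence $|\Psi_Y|\le e^{R^C}$ on the set in Lemma \ref{l:remez}, and the derivatives of $\Psi_Y$ of order $|\alpha|+1$ are at most $e^{R^C}$ on the real unit ball.

It follows that the finite difference of $\Psi_Y$ of order $\alpha$ at $0$, with step $h=e^{-R^{C'}}$ and $C'$ large, has modulus at least $\frac12h^{|\alpha|}e^{-R}$. So $|\Psi_Y(w_0)|\ge e^{-R^{C''}}$ at some point $w_0$ of the real unit ball. Apply Lemma \ref{l:remez} to $e^{-R^C}\Psi_Y$. With a larger $C$, it gives
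\[
\PP\big(|w^{(\ell)}|\le R,\ |\Psi_Y(w^{(\ell)})|\le e^{-s}\big)\le R^C\exp(-s/R^C).
\]
Now condition on $Y=Y^{(\ell-1)}$. The events $\{|w^{(\ell)}|>R\}$, $\{|Y|>cR\}$ and $\Omega_{\ell-1}\cap\{|\Theta_\alpha(Y)|<e^{-R}\}$ have probability $O(R^{-a})$ for every $a$, the last one by the induction hypothesis. The choice $R=s^{1/(2C)}$ proves the claim.
\end{proof}

\end{document}
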